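\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\MCG}{\operatorname{MCG}}

\title[Complexity of fibred 3-manifolds via double covers]
{Triangulation complexity of fibred 3-manifolds via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackenby and Purcell proved that the number of tetrahedra needed to
triangulate a closed orientable hyperbolic surface bundle is comparable to
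the translation length of its monodromy in the mapping class group, with
constants depending only on the genus of the fibre. We give a short proof of
their theorem. It uses the flat geometry of the monodromy and the level curves
of one surface, dual to a mod $2$ cohomology class in a finite cover. It also
gives explicit bounds, polynomial in the genus, that compare the triangulation
complexity with the size of Agol's veering triangulation.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

For a closed orientable 3-manifold $M$, write $\Delta(M)$ for the least number
of tetrahedra from which $M$ can be assembled by gluing faces in pairs. This is
its \emph{triangulation complexity}. Any triangulation bounds $\Delta(M)$ from
above, but a lower bound must apply to all triangulations at once, and good
ones are scarce. Lackenby and Purcell \cite{LP} found one for hyperbolic
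manifolds that fibre over the circle. The goal of this paper is a short and
elementary proof of their theorem.

\subsection{Translation length and earlier results}

Throughout, $S$ is a closed connected orientable surface of genus $g\geq 2$,
homeomorphisms preserve orientation, and $M_\phi$ is the mapping torus of
$\phi$. An isometry $h$ of a metric space $(X,d)$ has \emph{translation length}
and \emph{stable translation length}
\[
\ell_X(h)=\inf_{x\in X} d(x,h(x)),
\qquad
\overline{\ell}_X(h)=\inf_{n\geq 1}\frac{d(x,h^n(x))}{n}.
\]
The second is independent of $x$ and is at most the first
\cite[II.6.6]{BH}.

Two spaces concern us. One is the mapping class group $\MCG(S)$, with the word
metric of a fixed finite generating set. The other is the \emph{thick part} of
Teichm\"uller space, made up of the hyperbolic structures with no closed
geodesic shorter than a fixed constant. As in \cite{LP}, that constant is chosen
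once for each genus so that the thick part is path-connected, and we use the
path metric induced by the Teichm\"uller or the Weil--Petersson metric.

\begin{theorem}[Lackenby--Purcell]\label{Thm:Main}
For a pseudo-Anosov homeomorphism $\phi$ of $S$, consider
\begin{enumerate}
\item the triangulation complexity $\Delta(M_\phi)$;
\item the translation length of $\phi$ on the thick part;
\item the translation length $\ell_{\MCG(S)}(\phi)$;
\item the stable translation length $\overline{\ell}_{\MCG(S)}(\phi)$.
\end{enumerate}
The ratio of any two of these is bounded by a constant that depends only on $g$
and on the generating set.
\end{theorem}

The difficult part is the lower bound on $\Delta(M_\phi)$. The proof in
\cite{LP} carries a spine of the fibre through a sequence of normal and almost
normal surfaces, and controls its changes by a long analysis of parallelity
bundles. To compare (3) and (4), it uses the theorem of Masur, Mosher and
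Schleimer that splitting sequences of train tracks are quasi-geodesics
\cite{MMS}. Complexity has since been estimated for elliptic and sol manifolds
\cite{LP2}, and for Seifert fibred spaces with boundary \cite{Jackson}.

\subsection{Main results}

We deduce Theorem~\ref{Thm:Main} from the following explicit estimate. Let
$V(\phi)$ be the number of tetrahedra in Agol's veering triangulation
\cite{Agol} of the complement of the singular orbits in $M_\phi$. An equivalent
description, as a count of saddle connections, is given in
Section~\ref{Sec:Upper}.

\begin{theorem}\label{Thm:Veering}
Every pseudo-Anosov homeomorphism $\phi$ of $S$ satisfies
\[
\frac{V(\phi)}{10^6g^2}\ \leq\ \Delta(M_\phi)\ \leq\ V(\phi)+96g .
\]
\end{theorem}

Beyond textbook material, the only result that we quote is the construction of
the veering triangulation, Theorem~\ref{Thm:Flips}. We do not use almost normal
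surfaces, subsurface projections or \cite{MMS}. The comparison of (3) with (4)
follows from the identity $V(\phi^n)=nV(\phi)$.

\subsection{Applications}

It is shown in \cite{LP} that complexity grows linearly under powers of the
monodromy, with an unspecified constant depending on $g$.
Theorem~\ref{Thm:Veering} supplies a value for it.

\begin{corollary}\label{Cor:Powers}
If $\phi$ is a pseudo-Anosov homeomorphism of $S$ and $n\geq1$, then
\[
\frac{n\,\Delta(M_\phi)}{10^8g^3}\ \leq\ \Delta(M_{\phi^n})\ \leq\
n\,\Delta(M_\phi).
\]
\end{corollary}

\subsection{Outline of proof}

Section~\ref{Sec:Upper} contains the easy upper bounds. For the lower bound we
may replace $\phi$ by a power. In Section~\ref{Sec:Chains}, the pigeonhole
principle gives a periodic sequence of flat rectangles in $S$, each taller and
thinner than the previous one and passing through it several times. Its period
is at least a definite fraction of $V(\phi)$.

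In Section~\ref{Sec:Curves} we turn to an arbitrary triangulation of a mapping
torus, with $N$ tetrahedra. A mod $2$ cohomology class is dual to a surface with
at most one disc in each tetrahedron. Slicing this surface by the fibres gives
at most $4N$ essential curves, up to isotopy and the monodromy. Curves in
consecutive slices meet at most twice.

In Section~\ref{Sec:Boxes} we compare the curves with the rectangles. Two
consecutive rectangles carry an essential loop. If the cohomology class is
non-zero on that loop, no slice can avoid it. Low slices are nearly horizontal
and high slices are nearly vertical. But a curve running horizontally through
the rectangles meets one running vertically at least three times, so the
transition cannot be made in one step. Some curve must therefore change its
behaviour at exactly this place in the sequence of rectangles. Each curve does
so in at most four places, and this bounds the period linearly in $N$. The loops
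may separate $S$, so we run the argument in a double cover. The count is made in
Section~\ref{Sec:MainProof}.

Several ingredients come from elsewhere. Jaco, Rubinstein and Tillmann
\cite{JRT} used the same dual surfaces to bound complexity from below. For torus
fibres, the link between such surfaces and sequences of curves that meet twice
has its roots in work of Bredon and Wood \cite{BW}, and Du and Wang \cite{DW}
use it to compute $\ZZ_2$-Thurston norms of sol manifolds. Bachman and Schleimer
\cite{BS} slice surfaces by fibres to bound translation length in the curve
complex. The principle that lower bounds come from regions that no curve of a
path can avoid is that of the holes of Masur and Schleimer \cite{MS}. Rectangles,
their staircases and their crossing pattern are taken from Gu\'eritaud
\cite{Gueritaud} and from Minsky and Taylor \cite{MT}, who use them to study arc
complexes. Joining paths across overlapping rectangles, as in
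Proposition~\ref{Prop:Labels}, is a familiar device in planar percolation.

\section{Veering edges and upper bounds}\label{Sec:Upper}

Let $\phi$ be a pseudo-Anosov homeomorphism of $S$, with dilatation $\lambda>1$.
Its invariant foliations are the horizontal and vertical foliations of a
singular flat metric \cite{FM}. We name them so that $\phi$ multiplies heights
by $\lambda$ and widths by $\lambda^{-1}$. The \emph{slope} of a straight
segment always means the absolute value of its slope, so $\phi$ multiplies
slopes by $\lambda^2$.

Let $Z$ be the set of cone points. The angle at $p\in Z$ is $k_p\pi$ with
$k_p\geq3$, and $\sum(k_p-2)=4g-4$. The horizontal and vertical rays at $p$
divide a neighbourhood of $p$ into $2k_p$ \emph{quadrants}. Hence
$|Z|\leq 4g-4$, and there are fewer than $24g$ quadrants in all.

A \emph{saddle connection} is a straight segment that meets $Z$ exactly in its
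ends. Its interior is embedded, since its direction is constant. No saddle
connection is horizontal or vertical, as otherwise iterating $\phi^{\pm1}$ would
give arbitrarily short ones. Two saddle connections \emph{cross} at a point if
they meet transversely there and the point is interior to both.

\begin{definition}[Veering edge, box]
A saddle connection is a \emph{veering edge} if it is a diagonal of an immersed
Euclidean rectangle with horizontal and vertical sides whose interior misses
$Z$. This closed rectangle, together with its map to the surface, is the
\emph{box} of the edge.
\end{definition}

The two ends of the edge are the only points of its box that map to $Z$, because
no saddle connection is horizontal or vertical. Triangulations need not be
simplicial. A \emph{flip} exchanges the diagonals of the quadrilateral formed by
two adjacent triangles.

\begin{theorem}[Agol, Gu\'eritaud]\label{Thm:Flips}
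The veering edges form a finite positive number $V(\phi)$ of $\phi$-orbits.
There is a triangulation $T$ of $S$, with vertex set $Z$, that is converted into
$\phi(T)$ by $V(\phi)$ flips.
\end{theorem}

This is the construction of \cite{Agol} in the form given in
\cite[Section~2]{Gueritaud}; see also \cite[Section~2.1]{MT}. There is one flip,
and one veering tetrahedron, for each orbit of maximal rectangles with interior
missing $Z$. Widening a box as far as possible gives a bijection from veering
edges to maximal rectangles.

As $\phi$ increases slopes, no veering edge is periodic. Also, triangulations
lift to covers. So for $n\geq1$,
\begin{equation}\label{Eqn:Powers}
V(\phi^n)=nV(\phi)
\qquad\text{and}\qquad
\Delta(M_{\phi^n})\leq n\,\Delta(M_\phi).
\end{equation}

The following bounds are standard; compare \cite[Section~2]{LP}.

\begin{proposition}[Upper bounds]\label{Prop:Upper}
There is a constant $C$, depending only on $g$ and the generating set, such that
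every pseudo-Anosov $\phi$ satisfies
\begin{enumerate}
\item $\ell_{\MCG(S)}(\phi)\leq C\,V(\phi)$;
\item $\Delta(M_\phi)\leq C\,\ell_{\MCG(S)}(\phi)$;
\item $\Delta(M_\phi)\leq V(\phi)+96g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\ell_{\MCG(S)}(\phi)$ is the least word length of a conjugate of
$\phi$. Put $V=V(\phi)$, and let $T=T_0,\dots,T_V=\phi(T)$ be the triangulations
given by Theorem~\ref{Thm:Flips}.

(1) Up to homeomorphism, $S$ has finitely many triangulations with at most
$4g-4$ vertices. Let $\calU$ be a set of representatives. The isotopy class of a
triangulation has finite stabiliser in $\MCG(S)$. So there is a finite set $W$
containing every mapping class that sends a member of $\calU$ to a flip of a
member of $\calU$, up to isotopy. Write $T_j=f_j(U_j)$ with $U_j\in\calU$,
choosing $f_V=\phi f_0$. Each $f_j^{-1}f_{j+1}$ lies in $W$, and the product of
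these $V$ elements is $f_0^{-1}\phi f_0$.

(2) Fix a simplicial triangulation $U$ of $S$. Represent each generator, and each
inverse of a generator, by a PL homeomorphism $s$. Fix a triangulation of
$S\times[0,1]$ that is $U$ on the bottom and $s(U)$ on the top. If
$s_1\cdots s_l$ is a shortest word for a conjugate of $\phi$, then $l\geq1$.
Stack the corresponding $l$ blocks, moving the $j$th by $s_1\cdots s_{j-1}$.
Gluing the top to the bottom triangulates $M_\phi$, with boundedly many
tetrahedra for each letter.

(3) The triangulation $T$ has $2|Z|+4g-4\leq12g$ triangles, and it divides
$S\times[0,1]$ into prisms. Add a diagonal to each vertical square and cone each
prism from an interior point, using eight tetrahedra. Then layer one tetrahedron
onto the top for each flip, and glue the top to the bottom.
\end{proof}

\section{Chains of veering edges}\label{Sec:Chains}

\textbf{Road map:} We must bound $V(\phi)$ in terms of $\Delta(M_\phi)$. In this
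section we discard most veering edges, keeping a definite proportion that are
arranged in a single sequence.

We first recall how boxes meet; compare \cite[Section~2.1]{MT}. The lemma holds
in $S$ and in any cover of $S$, with the lifted flat metric.

\begin{lemma}[Crossing boxes]\label{Lem:Overlap}
Let $e$ and $f$ be veering edges, with boxes $A$ and $B$, that cross at a point
$z$. Suppose that $f$ has the greater slope. Develop both boxes into the plane
from a common chart at $z$. Then the horizontal range of $B$ lies in the interior
of that of $A$, and the vertical range of $A$ lies in the interior of that of
$B$. The two maps to the surface agree on $A\cap B$.
\end{lemma}

We call the rectangle $A\cap B$ the \emph{overlap} at $z$. It has the full height
of $A$ and the full width of $B$, and contains no cone point.

\begin{proof}
The two maps are local isometries on the interior of the convex set $A\cap B$.
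They agree near $z$, and hence on all of $A\cap B$. The developed diagonals meet
only at $z$, and their ends are the only cone points in their boxes. So no end of
$e$ lies in $B$, and no end of $f$ lies in $A$.

Thus $f\cap A$ is a chord of $A$ separating the ends of $e$. If it joined the two
sides that meet at an end of $e$, then that end would lie in $B$. It is too steep
to join the left and right sides. So it joins the top and bottom, and $f$
continues beyond both. This proves the claim about vertical ranges. The claim
about horizontal ranges follows, because $B$ contains $z$ but neither end of $e$.
\end{proof}

\begin{definition}[Chain]
A \emph{chain} for $\phi$ of \emph{period} $m$ is a sequence $(h_k)_{k\in\ZZ}$ of
veering edges with strictly increasing slopes, such that $\phi(h_k)=h_{k+m}$ and
$h_k$ crosses $h_{k+1}$ in at least five points, for every $k$.
\end{definition}

\begin{proposition}[Long chains exist]\label{Prop:ChainExists}
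Some positive power $\phi^n$ has a chain of period at least
$V(\phi^n)/(3456g^2)$.
\end{proposition}

\begin{proof}
After passing to a power, we may assume that $\phi$ fixes every quadrant. There
are fewer than $(24g)^2$ ordered pairs of quadrants. So for some pair $(Q,Q')$,
the veering edges that start in $Q$ and end in $Q'$ form
$m\geq V(\phi)/(576g^2)$ orbits. A saddle connection starting in $Q$ is
determined by its slope. We may therefore list these edges as
$(e_j)_{j\in\ZZ}$ in order of increasing slope, and then $\phi(e_j)=e_{j+m}$.

We claim that, for $i<j$, the edges $e_i$ and $e_j$ cross in at least $j-i-1$
points. Let $i<l<j$, and draw the box of $e_l$ with $Q$ at the bottom left and
$Q'$ at the top right. Since $e_j$ is steeper than $e_l$, an initial segment of
$e_j$ runs from the bottom left corner to the top side. Since $e_i$ is less steep
than $e_l$, a final segment of $e_i$ runs from the left side to the top right
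corner. These segments cross inside the box, giving a point $z_l\in S$.

Follow $e_j$ from its start to $z_l$, and then follow $e_i$ to its end. The total
width and height of this path are those of $e_l$. So $z_l$ determines the slope
of $e_l$, and hence determines $l$. This proves the claim.

Now $h_k=e_{6k}$ is a chain for $\phi^6$ of period $m$, and
$V(\phi^6)=6V(\phi)\leq3456g^2m$.
\end{proof}

\begin{definition}[Loops of a chain]\label{Def:Loops}
For each $k$, choose two crossing points of $h_k$ and $h_{k+1}$ that are
consecutive along $h_{k+1}$. The subarcs of $h_k$ and $h_{k+1}$ between them form
a simple closed curve $\delta_k$, the $k$th \emph{loop} of the chain.
\end{definition}

The universal cover of $S$ is CAT(0), so it contains no geodesic bigon. Hence
every $\delta_k$ is essential.

\section{Curves from triangulations}\label{Sec:Curves}

\textbf{Road map:} This section holds all the 3-dimensional topology in the lower
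bound. From a triangulation and a cohomology class we extract a small family of
curves in the fibre. We then show how to find classes that are non-zero on the
loops of a chain.

From now on, homology and cohomology have $\ZZ_2$ coefficients. We write
$i(\alpha,\beta)$ for geometric intersection number.

\begin{lemma}[Bound on disjoint curves]\label{Lem:Disjoint}
Let $F$ be a closed surface, possibly disconnected or non-orientable. Suppose
that $F$ contains $r$ disjoint two-sided simple closed curves, none bounding a
disc and no two cobounding an annulus. Then $r\leq2\dim H_1(F)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected and $r\geq1$. Put $b=\dim H_1(F)=2-\chi(F)$,
and cut along the curves. If some piece is an annulus, then both its boundary
circles come from one curve, so $r=1$ and $b=2$. Otherwise, every piece is a
M\"obius band or has negative Euler characteristic. There are at most $b$
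M\"obius bands, as their cores are independent in $H_1(F)$. Any other piece $P$
has at most $2-\chi(P)\leq-3\chi(P)$ boundary circles. Hence
$2r\leq b-3\chi(F)<4b$.
\end{proof}

\begin{proposition}[Few curves suffice]\label{Prop:Curves}
Let $\Sigma$ be a closed connected orientable surface of genus at least two, and
let $c\in H^1(\Sigma)$. Let $\psi$ be a homeomorphism of $\Sigma$ that acts
trivially on $H_1(\Sigma)$, and suppose that $M_\psi$ has a triangulation with
$N$ tetrahedra. Then there is a set $\calA$ of isotopy classes of essential simple
closed curves in $\Sigma$ with the following properties.
\begin{enumerate}
\item $\calA$ is a union of at most $4N$ orbits of $\psi$.
\item For each loop $\gamma$ with $c(\gamma)=1$, there is a sequence
$\alpha_0,\dots,\alpha_u=\psi(\alpha_0)$ in $\calA$ such that every $\alpha_j$
has odd intersection number with $\gamma$, and $i(\alpha_j,\alpha_{j+1})\leq2$
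for $0\leq j<u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only isotopy classes matter here, so we may take $\psi$ to be smooth. View
$M_\psi$ as the quotient of $\Sigma\times\RR$ by $(x,t)\mapsto(\psi(x),t+1)$.

Since $\psi$ fixes $c$, this class extends to $M_\psi$. Represent the extension by
a cellular 1-cocycle. In each tetrahedron, the edges with value $1$ are those
joining the two parts of some partition of the four vertices. When both parts are
non-empty, separate them by a triangle or quadrilateral with corners at the
midpoints of those edges. These discs form a closed embedded surface $F$ dual to
the class. Its cell structure has at most one edge in each of the $2N$ faces of
the triangulation, so $\dim H_1(F)\leq2N$.

Smooth $F$ and perturb it so that its projection to $\RR/\ZZ$ is Morse, with
distinct critical values, and with $0$ as a regular value. Let
$F_t\times\{t\}$ be the intersection of $\Sigma\times\{t\}$ with the preimage of
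$F$. Then $F_{t+1}=\psi(F_t)$. For regular $t$, the set $F_t$ is a union of
disjoint simple closed curves, and is dual to $c$. Let $\calA$ consist of the
isotopy classes of the essential components of all these $F_t$.

For regular $t\in[0,1)$, the essential components give pairwise disjoint two-sided
curves in $F$. None bounds a disc in $F$, because the fibre is $\pi_1$-injective.
By Lemma~\ref{Lem:Disjoint}, we can select at most $4N$ of them so that each of
the others cobounds an annulus in $F$ with a selected one. Lift such an annulus to
$\Sigma\times\RR$ and project it to $\Sigma$. This shows that its two boundary
curves are homotopic in $\Sigma$, after a power of $\psi$ is applied to one of
them. This proves (1).

Choose regular values $0=t_0<\dots<t_u=1$ with at most one critical value between
consecutive ones. If $c(\gamma)=1$, then some component $\alpha_j$ of $F_{t_j}$
has odd intersection number with $\gamma$, and is therefore essential. As $\psi$
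acts trivially on homology, we may take $\alpha_u=\psi(\alpha_0)$.

It remains to compare consecutive levels. A maximum or minimum only removes or
creates an inessential curve. At a saddle, the critical level contains a
figure-eight graph. Up to isotopy, the level sets change only in a regular
neighbourhood of this graph, which is a pair of pants or a one-holed torus. In a
pair of pants, all the curves involved are parallel to the boundary. In a
one-holed torus, a $(1,1)$ curve is exchanged for a $(1,-1)$ curve, and these meet
twice. In every case $i(\alpha_j,\alpha_{j+1})\leq2$.
\end{proof}

\begin{definition}[Test]
A \emph{test} is a pair $(\Sigma,c)$, where $\Sigma\to S$ is a connected double
cover and $c\in H^1(\Sigma)$. It \emph{detects} a simple closed curve
$\delta\subset S$ if $c$ is non-zero on some component of the preimage of
$\delta$.
\end{definition}

We take one cover for each non-zero class in $H^1(S)$, so there are finitely many
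tests.

\begin{lemma}[Many tests detect a curve]\label{Lem:Tests}
Each essential simple closed curve $\delta$ in $S$ is detected by at least a
quarter of all tests.
\end{lemma}

\begin{proof}
All the covers carry the same number of classes, and half of the classes on a
cover are non-zero on any given non-separating curve. So it suffices to show that,
for at least half of the non-zero $b\in H^1(S)$, the preimage of $\delta$ in the
corresponding cover has a non-separating component.

If $\delta$ is non-separating, then every $b$ works. When $b(\delta)=0$, a lift
maps homeomorphically to $\delta$, and so is non-zero in homology. When
$b(\delta)=1$, the connected surface $S-\delta$ contains a parallel copy of
$\delta$, and so has connected preimage.

If $\delta$ separates $S$ into $Y_1$ and $Y_2$, then
$H^1(S)=H^1(Y_1)\oplus H^1(Y_2)$, and each summand has at least four elements. So
at least $9/16$ of the classes $b$ are non-zero on both sides. For these, the
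preimages of $Y_1$ and $Y_2$ are connected and meet along two lifts of $\delta$.
Neither lift separates.
\end{proof}

\section{Geodesics and boxes}\label{Sec:Boxes}

\textbf{Road map:} We have a long chain and a small family of curves. Here we
attach at most four places in the chain to each curve, called its jumps. We show
that a sequence of curves as in Proposition~\ref{Prop:Curves} cannot pass a
detected loop unless one of the curves jumps there.

Throughout this section, fix a chain $(h_k)$ in $S$ and a connected double cover
$\Sigma\to S$, with the lifted flat metric.

\subsection{Flat geodesics}

Every essential simple closed curve $\alpha$ in $\Sigma$ is homotopic to a closed
geodesic that is a concatenation of saddle connections. Indeed, take a shortest
representative, and if it misses the cone points, slide it across its flat cylinder
until it meets one. We call such a geodesic a \emph{representative} of $\alpha$. It
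need not be embedded or unique. The following fact is standard.

\begin{lemma}[Crossings are essential]\label{Lem:Crossings}
Let $a$ and $a'$ be representatives of $\alpha$ and $\alpha'$. Then there are at
most $i(\alpha,\alpha')$ points at which a saddle connection of $a$ crosses one of
$a'$. In particular, no two saddle connections of $a$ cross.
\end{lemma}

\begin{proof}
A crossing point gives lifts of $a$ and $a'$ to the universal cover that meet
transversely at a regular point. As this cover is CAT(0), the two lines meet
nowhere else, and their four rays diverge. So their endpoints are linked in the
circle at infinity. Different crossing points give different $\pi_1(\Sigma)$-orbits
of linked pairs of lifts. The corresponding lifts of $\alpha$ and $\alpha'$ have
the same endpoints, and so must meet. Hence each orbit accounts for its own point
of $\alpha\cap\alpha'$, when these curves are in minimal position. For the last
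statement, use $i(\alpha,\alpha)=0$.
\end{proof}

The preimage of a representative $a$ in a box is thus a finite union of straight
chords, some of which may be single corner points. None is horizontal or vertical,
and two of them can meet only at a corner that maps to a cone point. We say that
$a$ \emph{traverses} the box \emph{horizontally} if some chord joins the left and
right sides, and \emph{vertically} if some chord joins the top and bottom. Such a
chord lies in a single saddle connection of $a$.

\begin{lemma}[Paths avoiding a geodesic]\label{Lem:Avoid}
If $a$ does not traverse a box vertically, then some arc in the box joins the left
and right sides and misses $a$. If $a$ does not traverse it horizontally, then some
arc joins the top and bottom and misses $a$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Let $X$ be the union of the
bottom side and the chords meeting it. Let $X'$ be the union of the top side and
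all other chords. By hypothesis, $X$ misses the top side. Chords meet each other
only at corners, so $X$ and $X'$ are disjoint. The frontier of a small regular
neighbourhood of $X$ misses $X\cup X'$ and separates the top from the bottom. It
contains the required arc.
\end{proof}

\subsection{Jumps}

\begin{definition}[Jump]
Each $h_k$ has two lifts to $\Sigma$, and each lift has a box. Let $x_k(a)$ be the
number of these two boxes that $a$ traverses horizontally, and let $y_k(a)$ be the
number that it traverses vertically. An integer $k$ is a \emph{jump} of $a$ if
$x_k(a)\neq x_{k+1}(a)$ or $y_k(a)\neq y_{k+1}(a)$.
\end{definition}

\begin{lemma}[At most four jumps]\label{Lem:Jumps}
A representative $a$ has at most four jumps. Moreover, suppose that $k$ is not a
jump of $a$, and let $A$ and $B$ be the boxes of lifts of $h_k$ and $h_{k+1}$ that
cross. Then $a$ traverses $A$ horizontally if and only if it traverses $B$
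horizontally, and likewise vertically.
\end{lemma}

\begin{proof}
Let $z$ be any crossing point of $h_k$ and $h_{k+1}$ in $S$. Each lift of either
edge contains exactly one preimage of $z$. So $z$ matches the two lifts of $h_k$
bijectively with the two lifts of $h_{k+1}$. Let $A$ and $B$ be the boxes of a
matched pair. By Lemma~\ref{Lem:Overlap}, if $a$ traverses $A$ horizontally then it
traverses $B$ horizontally, and if $a$ traverses $B$ vertically then it traverses
$A$ vertically.

Hence $x_k(a)$ is non-decreasing in $k$ and $y_k(a)$ is non-increasing. Both take
values in $\{0,1,2\}$, so there are at most four jumps. If $k$ is not a jump, then
equality of the counts forces the converses of both implications. Any two lifts
that cross are matched by some $z$, and the lemma follows.
\end{proof}

The next result is the main step of the proof.

\begin{proposition}[Horizontal or vertical]\label{Prop:Labels}
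Let $\gamma$ be a component of the preimage in $\Sigma$ of the loop $\delta_k$.
Consider the representatives that have odd intersection number with $\gamma$ and do
not have $k$ as a jump. Each of them can be labelled \emph{horizontal} or
\emph{vertical} so that the following hold.
\begin{enumerate}
\item A horizontal one contains a saddle connection with slope at most that of
$h_k$. A vertical one contains a saddle connection with slope at least that of
$h_{k+1}$.
\item A horizontal one and a vertical one cross in at least three points.
\end{enumerate}
\end{proposition}

\begin{proof}
Form a graph whose vertices are the four lifts of $h_k$ and $h_{k+1}$, joining two
lifts when they cross. The curve $\gamma$ is a polygon whose sides lie alternately
in lifts of $h_k$ and $h_{k+1}$, and whose corners are crossing points. So the lifts
containing its sides belong to one component of the graph. Let $\calG$ be the set of
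boxes of the lifts in this component.

Let $a$ be one of our representatives. We claim that it traverses some box of
$\calG$. Suppose not, and apply Lemma~\ref{Lem:Avoid}. In each box of $\calG$ over
$h_k$, choose an arc from left to right that misses $a$. In each box over
$h_{k+1}$, choose an arc from bottom to top that misses $a$. Consider the overlap at
a corner of $\gamma$. By Lemma~\ref{Lem:Overlap}, one of the chosen arcs passes
through it from left to right and another from bottom to top, so these two arcs meet
there. Move each corner of $\gamma$ to such a meeting point, and replace each side
by the subarc of the chosen arc between its new ends. Boxes and overlaps are convex,
so the new loop is homotopic to $\gamma$. It misses $a$, although the intersection
number is odd. This contradiction proves the claim.

By Lemma~\ref{Lem:Jumps}, it follows that $a$ traverses every box of $\calG$
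horizontally, or traverses every box of $\calG$ vertically. Label it horizontal in
the first case and vertical otherwise. Then (1) is immediate.

For (2), take a box $A\in\calG$ over $h_k$. Its diagonal crosses the two lifts of
$h_{k+1}$ at least five times in total. So it crosses one of them at least three
times. The box $B$ of this lift lies in $\calG$. Let $a$ be horizontal and $a'$ be
vertical. Let $s$ be a chord of $a$ joining the left and right sides of $A$, and let
$s'$ be a chord of $a'$ joining the top and bottom of $B$. These meet in each of the
three overlaps. They do so at regular points, and transversely, since $s'$ is steeper
than $s$.

To see that the three points are distinct, fix a lift of $A$ to the universal cover.
The three overlaps lie in three different lifts of $B$, because two geodesic segments
there cross at most once. They give three different lifts of the saddle connection
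containing $s'$. These have disjoint interiors, and so meet the lift of $s$ in
different points. Finally, the interior of the saddle connection containing $s$ is
embedded in $\Sigma$, so the points remain distinct in $\Sigma$.
\end{proof}

\section{Proof of the main theorem}\label{Sec:MainProof}

\begin{proposition}[Complexity bounds the period]\label{Prop:Period}
If $\phi$ has a chain of period $m$, then $m\leq128\,\Delta(M_\phi)$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $\phi^n$ multiplies the period by $n$ and, by
\eqref{Eqn:Powers}, multiplies the complexity by at most $n$. So we may pass to a
power. There are finitely many connected double covers of $S$, each with finite
homology group. We may therefore assume that $\phi$ has a lift to each of them that
acts trivially on homology.

By Lemma~\ref{Lem:Tests} and averaging, some test $(\Sigma,c)$ detects $\delta_k$
for at least $m/4$ of the indices $k\in\{1,\dots,m\}$. Let $\psi$ be the chosen lift
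of $\phi$ to $\Sigma$. Then $M_\psi$ double covers $M_\phi$, so it has a
triangulation with $2\Delta(M_\phi)$ tetrahedra. Proposition~\ref{Prop:Curves} gives
a set $\calA$ made of at most $8\Delta(M_\phi)$ orbits.

The map $\psi$ is affine in the flat metric, so it takes representatives to
representatives. Being pseudo-Anosov, it has no periodic isotopy class of essential
curves. We may thus choose representatives for the members of $\calA$ equivariantly,
and we identify each member with its representative. The jumps of $\psi(a)$ are those
of $a$ shifted by $m$. So by Lemma~\ref{Lem:Jumps}, the jumps of all the members of
$\calA$ lie in at most $32\Delta(M_\phi)$ residue classes modulo $m$.

We claim that if $(\Sigma,c)$ detects $\delta_k$, then $k$ is a jump of some member
of $\calA$. This gives $m/4\leq32\Delta(M_\phi)$, as required.

Suppose that the claim fails for $k$. Let $\gamma$ be a component of the preimage of
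$\delta_k$ with $c(\gamma)=1$. Proposition~\ref{Prop:Labels} labels every member of
$\calA$ that has odd intersection number with $\gamma$. Take the sequence
$a_0,\dots,a_u=\psi(a_0)$ from Proposition~\ref{Prop:Curves}, and extend it in both
directions by setting $a_{j+u}=\psi(a_j)$. All its terms are labelled, since $\psi$
acts trivially on homology. By Lemma~\ref{Lem:Crossings}, consecutive terms cross at
most twice, so by Proposition~\ref{Prop:Labels}(2) they have the same label. In
particular, the geodesics $\psi^n(a_0)$, for $n\in\ZZ$, all have the same label.

But $a_0$ has only finitely many slopes, none of them $0$ or $\infty$, and $\psi^n$
multiplies them by $\lambda^{2n}$. By Proposition~\ref{Prop:Labels}(1),
$\psi^n(a_0)$ is not horizontal when $n$ is large and positive, and is not vertical
when $n$ is large and negative. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Veering}]
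The upper bound is Proposition~\ref{Prop:Upper}(3). For the lower bound, let $n$ be
given by Proposition~\ref{Prop:ChainExists}. Then Proposition~\ref{Prop:Period} and
\eqref{Eqn:Powers} give
\[
nV(\phi)=V(\phi^n)\leq 3456g^2\cdot128\,\Delta(M_{\phi^n})
\leq10^6g^2\,n\,\Delta(M_\phi). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Powers}]
The upper bound is in \eqref{Eqn:Powers}. Since $V(\phi)\geq1$,
Theorem~\ref{Thm:Veering} gives $\Delta(M_\phi)\leq100g\,V(\phi)$. Hence
$n\Delta(M_\phi)\leq100g\,V(\phi^n)\leq10^8g^3\Delta(M_{\phi^n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Write $\ell=\ell_{\MCG(S)}$ and $K=10^6g^2$. By Theorem~\ref{Thm:Veering} and
Proposition~\ref{Prop:Upper},
\[
V(\phi)\ \leq\ K\,\Delta(M_\phi)\ \leq\ KC\,\ell(\phi)\ \leq\ KC^2\,V(\phi).
\]
So quantities (1) and (3) are both within a bounded ratio of $V(\phi)$.

Now apply this to $\phi^n$. For any $x\in\MCG(S)$ and $n\geq1$,
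\[
nV(\phi)=V(\phi^n)\leq KC\,\ell(\phi^n)\leq KC\,d(x,\phi^nx).
\]
Hence $V(\phi)\leq KC\,\overline{\ell}(\phi)$. Since
$\overline{\ell}(\phi)\leq\ell(\phi)$, quantity (4) is also within a bounded ratio
of $V(\phi)$.

Finally, let $X$ be the thick part. The mapping class group acts on $X$ by
isometries, properly discontinuously and cocompactly \cite[Chapter~12]{FM}. By the
\v{S}varc--Milnor lemma \cite[Proposition~I.8.19]{BH}, an orbit map is an
equivariant quasi-isometry. So each of $\ell(\phi)$ and $\ell_X(\phi)$ is at most an
affine function of the other, with coefficients independent of $\phi$.

To remove the additive constants, we check that both quantities are bounded away from
zero. Certainly $\ell(\phi)\geq1$. Suppose that $d(x_j,\phi_jx_j)\to0$ for some
points $x_j\in X$ and pseudo-Anosov classes $\phi_j$. After conjugating and passing
to a subsequence, cocompactness lets us assume that $x_j$ converges to a point $x$.
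By proper discontinuity, infinitely many of the $\phi_j$ are then equal to a single
class, and this class fixes $x$. That is impossible, as point stabilisers are finite.
So quantities (2) and (3) are within a bounded ratio.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and
geometry in dimension three, Contemp. Math. \textbf{560}, Amer. Math. Soc., 2011,
1--17.

\bibitem{BS}
D.~Bachman and S.~Schleimer, \emph{Surface bundles versus Heegaard splittings},
Comm. Anal. Geom. \textbf{13} (2005), 903--928.

\bibitem{BW}
G.~E. Bredon and J.~W. Wood, \emph{Non-orientable surfaces in orientable
3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. \textbf{319}, Springer, 1999.

\bibitem{DW}
X.~Du and W.~Wang, \emph{$\mathbb{Z}_2$-Thurston norm in Sol manifolds and
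embeddability of non-orientable surfaces}, arXiv:2603.22894.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math.
Ser. \textbf{49}, Princeton University Press, 2012.

\bibitem{Gueritaud}
F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol.
\textbf{9} (2016), 957--983.

\bibitem{Jackson}
A.~Jackson, \emph{Minimal triangulation size of Seifert fibered spaces with
boundary}, arXiv:2301.02085.

\bibitem{JRT}
W.~Jaco, J.~H. Rubinstein and S.~Tillmann, \emph{$\mathbb{Z}_2$-Thurston norm and
complexity of 3-manifolds}, Math. Ann. \textbf{356} (2013), 1--22.

\bibitem{LP}
M.~Lackenby and J.~S. Purcell, \emph{The triangulation complexity of fibred
3-manifolds}, Geom. Topol. \textbf{28} (2024), 1727--1828.

\bibitem{LP2}
M.~Lackenby and J.~S. Purcell, \emph{The triangulation complexity of elliptic and
sol 3-manifolds}, arXiv:2212.04683.

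\bibitem{MMS}
H.~Masur, L.~Mosher and S.~Schleimer, \emph{On train track splitting sequences},
Duke Math. J. \textbf{161} (2012), 1613--1656.

\bibitem{MS}
H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math.
Soc. \textbf{26} (2013), 1--62.

\bibitem{MT}
Y.~N. Minsky and S.~J. Taylor, \emph{Fibered faces, veering triangulations, and the
arc complex}, Geom. Funct. Anal. \textbf{27} (2017), 1450--1496.

\end{thebibliography}

\end{document}
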